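\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\cw}{\mathsf{ctw}}
\newcommand{\ola}{\textnormal{\textsc{Ola}}}
\newcommand{\Cutwidth}{\textnormal{\textsc{Cutwidth}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}

\title{Optimal Turing kernels and obstruction bounds for\\ layout parameters of semi-complete digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbero, Paul, and Pilipczuk gave a Turing kernel with $\Oh(c^2)$ vertices for deciding whether a semi-complete digraph has cutwidth at most $c$, and asked whether a linear one exists. We show that the optimal number of vertices is sublinear. For semi-complete digraphs we prove the following.
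\begin{itemize}[nosep]
\item Cutwidth has a Turing kernel with $\Oh(\sqrt c)$ vertices, and optimal linear arrangement (\ola{}) with target cost $k$ has one with $\Oh(k^{1/3})$ vertices. The two problems can be solved in time $2^{\Oh(\sqrt c)}\cdot n^{\Oh(1)}$ and $2^{\Oh(k^{1/3})}\cdot n^{\Oh(1)}$, respectively. All four bounds are optimal under the Exponential Time Hypothesis.
\item A vertex-minimal digraph of cutwidth at least $c\geq 1$ has at most $2c+1$ vertices. This bound is attained for every $c$.
\end{itemize}
The decompositions behind the kernels also give polynomial-time approximation schemes for both parameters.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A digraph without loops and parallel arcs is \emph{semi-complete} if every two of its vertices are joined by an arc in at least one direction. It is a \emph{tournament} if no two vertices are joined in both directions.

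Given an ordering of the vertices of a digraph $D$, count for each prefix the arcs that enter it. The largest of these numbers is the \emph{width} of the ordering, and their sum is its \emph{cost}. The smallest possible width is the \emph{cutwidth} $\cw(D)$, and the smallest possible cost is denoted by $\ola(D)$. The problems \Cutwidth{} and \ola{} ask whether $\cw(D)\leq c$ and whether $\ola(D)\leq k$, and are parameterized by $c$ and $k$. Throughout, the input is a semi-complete digraph on $n$ vertices.

\paragraph{Known results.}
Cutwidth is the width measure underlying the theory of immersions in tournaments developed by Chudnovsky, Fradkin, and Seymour~\cite{CFS12,CS11}. Fradkin~\cite{Fra11} showed that sorting by degrees computes it exactly in tournaments, and obtained a $2$-approximation in semi-complete digraphs. Fomin and Pilipczuk~\cite{FP13} solved \Cutwidth{} in time $2^{\Oh(\sqrt{c\log c})}\cdot n^{\Oh(1)}$ and \ola{} in time $2^{\Oh(k^{1/3}\sqrt{\log k})}\cdot n^{\Oh(1)}$, and asked whether the logarithmic factors are necessary. Misra, Saurabh, Sharma, and Zehavi~\cite{MSSZ18} later extended their method to digraphs of bounded independence number.

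The closest work to ours is that of Barbero, Paul, and Pilipczuk~\cite{BPP18}. They proved that both problems are $\mathsf{NP}$-hard, and that the Exponential Time Hypothesis (ETH) excludes running times $2^{o(\sqrt c)}\cdot n^{\Oh(1)}$ and $2^{o(k^{1/3})}\cdot n^{\Oh(1)}$. For \ola{} they gave a $2$-approximation and a kernel with $2k$ vertices. For \Cutwidth{} they excluded a polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$, but found a Turing kernel with $\Oh(c^2)$ vertices. They left open whether it can be made linear.

The same paper studies \emph{$c$-cutwidth-minimal} digraphs: those of cutwidth at least $c$ in which all proper induced subdigraphs have cutwidth less than $c$. It bounds their number of vertices by $24c^2+1$ in the semi-complete case and by $2c+2\lceil\sqrt{2c}\rceil+1$ for tournaments, and gives examples with $2c+1$ vertices. We are not aware of later improvements to any of these bounds.

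\paragraph{Our contribution.}
Our main result is a Turing kernel for \Cutwidth{} with $\Oh(\sqrt c)$ vertices (see Theorem~\ref{thm:ctw-kernel}). Thus even the number of arcs is linear in $c$. Like the kernel of~\cite{BPP18}, it is an \textsc{and}-Turing kernel: it outputs a list of small instances, and the answer is the conjunction of their answers. For \ola{} we give a Turing kernel with $\Oh(k^{1/3})$ vertices (see Theorem~\ref{thm:ola-kernel}). Neither exponent can be lowered unless $\mathsf{P}=\mathsf{NP}$, and under ETH both bounds are optimal up to a constant factor (see Theorem~\ref{thm:lower}).

We also determine the largest size of a $c$-cutwidth-minimal semi-complete digraph: it is exactly $2c+1$ (see Theorem~\ref{thm:obstructions}). The upper bound is new even for tournaments. The examples attaining it show that cutwidth cannot be decided from the answers for induced subdigraphs on $o(c)$ vertices. Accordingly, and in contrast with~\cite{BPP18}, the instances output by our kernel are not induced subdigraphs of the input.

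Two algorithmic consequences follow. First, \Cutwidth{} can be solved in time $2^{4\sqrt c}\cdot n^{\Oh(1)}$ and \ola{} in time $2^{(12k)^{1/3}}\cdot n^{\Oh(1)}$ (see Theorem~\ref{thm:exact}). This removes the logarithmic factors of~\cite{FP13} and matches the lower bounds of~\cite{BPP18}. Second, both parameters admit polynomial-time approximation schemes (see Theorem~\ref{thm:ptas}).

We take from~\cite{BPP18} the plan of splitting the instance at \emph{milestones}, which are vertex sets that a solution may be assumed to have as prefixes. There, milestones are local minima of the cut size along a lean ordering. Ours need not be local minima: we allow the cut size to fall away from a milestone at a rate that depends on its distance to the target width. This is possible because the cut function of a semi-complete digraph is submodular with a quadratic surplus. We find milestones in the principal partition of a submodular function~\cite{Fuj09}, by a selection argument in the style of Ekeland's variational principle~\cite{Eke74}. Principal partitions have been used before for ordering problems with a sum objective~\cite{Sid75,FLV19,FGSTW}, and our treatment of \ola{} starts from that idea.

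\paragraph{Organization.}
Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:chain} introduces the principal chain. The two Turing kernels are in Section~\ref{sec:kernels}. Section~\ref{sec:obstructions}, which depends only on Section~\ref{sec:prelims}, treats cutwidth-minimal digraphs. Section~\ref{sec:applications} contains the exact and approximation algorithms, Section~\ref{sec:lower} the lower bounds, and Section~\ref{sec:conclusions} some open questions.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation.}
Let $D=(V,E)$ be a semi-complete digraph. We write $E(X,Y)$ for the set of arcs with tail in $X$ and head in $Y$, and $d^-(v)$ and $d^+(v)$ for the indegree and outdegree of $v$. Two vertices joined in both directions form a \emph{symmetric pair}, and $s(X)$ is the number of symmetric pairs inside $X$. The \emph{cut function} of $D$ is
\[
\delta(X)=|E(V\setminus X,X)|.
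\]
Subscripts indicate that a function is taken in another digraph. We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$, and for a function $w$ on vertices we put $w(X)=\sum_{v\in X}w(v)$. Two sets are \emph{comparable} if one contains the other.

Reversing all arcs replaces $\delta(X)$ by $\delta(V\setminus X)$. So every statement about prefixes has a counterpart about suffixes, which we say follows \emph{by duality}.

\paragraph{Cut identities.}
For $X,Y\subseteq V$, the quantity $\delta(X)+\delta(Y)-\delta(X\cap Y)-\delta(X\cup Y)$ counts the arcs between $X\setminus Y$ and $Y\setminus X$, in both directions. Hence, with $a=|X\setminus Y|$ and $b=|Y\setminus X|$,
\begin{equation}\label{eq:sub}
ab\ \leq\ \delta(X)+\delta(Y)-\delta(X\cap Y)-\delta(X\cup Y)\ \leq\ 2ab.
\end{equation}
Counting the arcs with head in $X$ shows that
\begin{equation}\label{eq:gamma}
\gamma(X):=\delta(X)+\binom{|X|}{2}=\sum_{v\in X}d^-(v)-s(X).
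\end{equation}
Since $s$ is supermodular, $\gamma$ is submodular.

Finally, let $A\subseteq B\subseteq V$, and put $W=B\setminus A$ and $H=D[W]$. For every $Z\subseteq W$ we have
\begin{equation}\label{eq:piece}
\delta(A\cup Z)=\delta(A)+\delta_H(Z)+\mu(Z),\quad\text{where}\quad \mu(v)=|E(V\setminus B,\{v\})|-|E(\{v\},A)|.
\end{equation}
We call $(H,\mu)$ the \emph{piece} between $A$ and $B$.

\paragraph{Turing kernels and ETH.}
A \emph{Turing kernel with $f(c)$ vertices} is a polynomial-time algorithm that solves instances with parameter $c$ using an oracle for instances of the same problem with at most $f(c)$ vertices. In particular, all queried digraphs must be semi-complete. ETH~\cite{IPZ01} asserts that for some $\alpha>0$, \textsc{3Sat} on $N$ variables cannot be solved in time $\Oh(2^{\alpha N})$. See~\cite{CFK15} for background.

\section{The principal chain}\label{sec:chain}

For real $\lambda$, put $\gamma_\lambda(X)=\gamma(X)-\lambda|X|$. The next lemma is a standard fact about principal partitions~\cite{Fuj09}. We recall its short proof.

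\begin{lemma}\label{lem:chain}
One can compute in polynomial time a chain $\emptyset=P_0\subsetneq P_1\subsetneq\dots\subsetneq P_\ell=V$ and rationals $\lambda_1,\dots,\lambda_\ell$ such that, for each $j$, both $P_{j-1}$ and $P_j$ minimize $\gamma_{\lambda_j}$ over all subsets of $V$.
\end{lemma}
\begin{proof}
Let $\lambda<\lambda'$, and let $X$ and $X'$ minimize $\gamma_\lambda$ and $\gamma_{\lambda'}$, respectively. By submodularity,
\[
\gamma_\lambda(X\cap X')+\gamma_{\lambda'}(X\cup X')\leq\gamma_\lambda(X)+\gamma_{\lambda'}(X')-(\lambda'-\lambda)|X\setminus X'|,
\]
so $X\subseteq X'$. The function $\lambda\mapsto\min_X\gamma_\lambda(X)$ is concave and piecewise linear. Let $\lambda_1<\dots<\lambda_\ell$ be its breakpoints. On each of the $\ell+1$ open intervals they determine, the family of minimizers is constant, so by the inclusion just proved it has a single member. These sets form a chain from $\emptyset$ to $V$, and by continuity each is also a minimizer at the ends of its interval.

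Every breakpoint is a fraction with numerator and denominator at most $n^2$ in absolute value. It therefore suffices to minimize the submodular function $\gamma_\lambda$ for one $\lambda$ between every two consecutive such fractions, which takes polynomial time~\cite{Sch00}.
\end{proof}

We call $P_0,\dots,P_\ell$ the \emph{principal chain} and the sets $W_j=P_j\setminus P_{j-1}$ its \emph{blocks}. We write $p_j=|P_j|$ and $t_j=|W_j|$. In a tournament, the blocks are the classes of vertices of equal indegree. So the chain plays the role that the sorted ordering plays in~\cite{Fra11,BPP18}.

The chain gives a lower bound on all cuts. Define $\phi\colon[0,n]\to\mathbb{R}$ by
\[
\phi(p_{j-1}+y)=\Big(1-\frac{y}{t_j}\Big)\delta(P_{j-1})+\frac{y}{t_j}\,\delta(P_j)+\frac{y(t_j-y)}{2}\qquad\text{for }0\leq y\leq t_j.
\]

\begin{lemma}\label{lem:phi}
For every $Y\subseteq V$ we have $\delta(Y)\geq\phi(|Y|)$.
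\end{lemma}
\begin{proof}
Write $|Y|=p_{j-1}+y$ with $0\leq y\leq t_j$, and let $\theta=y/t_j$. As $P_{j-1}$ and $P_j$ minimize $\gamma_{\lambda_j}$, we have $\gamma_{\lambda_j}(Y)\geq(1-\theta)\gamma_{\lambda_j}(P_{j-1})+\theta\gamma_{\lambda_j}(P_j)$. The terms containing $\lambda_j$ cancel, and
\[
(1-\theta)\binom{p_{j-1}}{2}+\theta\binom{p_j}{2}-\binom{|Y|}{2}=\frac{y(t_j-y)}{2}.\qedhere
\]
\end{proof}

\section{Turing kernels for \Cutwidth{} and \ola{}}\label{sec:kernels}

\subsection{A Turing kernel for \Cutwidth{}}

The output of our algorithm is described by the following statement.

\begin{proposition}\label{prop:kernel}
Given a semi-complete digraph $D$ and an integer $c\geq0$, one can in polynomial time either certify that $\cw(D)>c$, or compute at most $n$ pairs $(D_j,c_j)$ with the following properties. Each $D_j$ is a semi-complete digraph on at most $32\sqrt c+7$ vertices, $0\leq c_j\leq c$, and $\cw(D)\leq c$ if and only if $\cw(D_j)\leq c_j$ for all $j$.
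\end{proposition}

One oracle call for each pair then gives our main result.

\begin{theorem}\label{thm:ctw-kernel}
\Cutwidth{} in semi-complete digraphs has an \textsc{and}-Turing kernel with $\Oh(\sqrt c)$ vertices.
\end{theorem}

The proof of Proposition~\ref{prop:kernel} has three steps. We first define milestones and show that a solution can be rerouted through any milestone. We then find a chain of milestones with gaps $\Oh(\sqrt c)$. Finally, we turn the piece between two consecutive milestones into an ordinary instance.

Fix $D$ and $c$. The \emph{slack} of a set $X$ is the integer $q(X)=c-\delta(X)$. We call $X$ \emph{feasible} if $q(X)\geq0$, and in that case its \emph{radius} is $r(X)=\sqrt{q(X)}$. For $A\subseteq B$, we write $A\leadsto B$ if there is a chain of feasible sets that starts at $A$, ends at $B$, and adds one vertex at a time. Thus $\cw(D)\leq c$ means that $\emptyset\leadsto V$.

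The first lemma says, roughly, that two nested sets are connected whenever their distance is at most the sum of their radii.

\begin{lemma}\label{lem:bridge}
Let $A\subseteq B$, and let $\alpha,\beta\geq0$ be reals such that $|B\setminus A|\leq\alpha+\beta$, $q(A)>\alpha^2-1$, and $q(B)>\beta^2-1$. Then $A\leadsto B$.
\end{lemma}
\begin{proof}
Let $t=|B\setminus A|$; we may assume that $t\geq1$. By the upper bound in~\eqref{eq:sub}, the function $g(X)=\delta(X)+|X|^2$ is supermodular. So for $A\subseteq Y\subsetneq B$ we have
\[
\sum_{v\in B\setminus Y}\big(g(Y+v)-g(Y)\big)\leq g(B)-g(Y).
\]
Starting from $Y_0=A$, obtain $Y_{i+1}$ from $Y_i$ by adding a vertex of $B\setminus Y_i$ whose term in this sum is smallest. Then $g(B)-g(Y_{i+1})\geq(1-\frac{1}{t-i})(g(B)-g(Y_i))$. By induction, $g(Y_i)\leq(1-\theta)g(A)+\theta g(B)$ for $\theta=i/t$. Since $(1-\theta)|A|^2+\theta|B|^2-|Y_i|^2=\theta(1-\theta)t^2$, this gives
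\begin{align*}
q(Y_i)&\geq(1-\theta)q(A)+\theta q(B)-\theta(1-\theta)t^2\\
&>(1-\theta)\alpha^2+\theta\beta^2-\theta(1-\theta)(\alpha+\beta)^2-1=\big((1-\theta)\alpha-\theta\beta\big)^2-1.
\end{align*}
Slacks are integers, so every $Y_i$ is feasible.
\end{proof}

\begin{definition}
A feasible set $M$ is a \emph{milestone} if every set $Y\subseteq V$ comparable with $M$ satisfies
\[
q(Y)\leq\big(r(M)+\tfrac12|Y\sd M|\big)^2.
\]
\end{definition}

The next lemma is the heart of the proof. To reach a milestone $M$, we follow the intersections of a given solution with $M$ for as long as we can prove them feasible. When that proof runs out, we are close enough to $M$ to apply Lemma~\ref{lem:bridge}.

\begin{lemma}\label{lem:safe}
Let $M$ be a milestone and let $A\subseteq M\subseteq B$. If $A\leadsto B$, then $A\leadsto M$ and $M\leadsto B$.
\end{lemma}
\begin{proof}
By duality, it suffices to show that $A\leadsto M$. Let $A=X_0\subset X_1\subset\dots\subset X_t=B$ witness $A\leadsto B$. Put $r=r(M)$ and
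\[
a_i=|X_i\setminus M|,\qquad b_i=|M\setminus X_i|,\qquad z_i=b_i-r-\frac{a_i}{2}.
\]
We apply the lower bound in~\eqref{eq:sub}, then the feasibility of $X_i$ and the definition of a milestone:
\begin{align}
q(X_i\cap M)&\geq q(X_i)+q(M)+a_ib_i-q(X_i\cup M)\nonumber\\
&\geq r^2+a_ib_i-\Big(r+\frac{a_i}{2}\Big)^2=\Big(z_i+\frac{a_i}{2}\Big)^2-z_i^2=(b_i-r)^2-z_i^2.\label{eq:key}
\end{align}
In particular, $X_i\cap M$ is feasible whenever $z_i\geq0$.

If $z_0<0$, then $|M\setminus A|<r$, and Lemma~\ref{lem:bridge} applies with $\alpha=0$ and $\beta=r$. So assume that $z_0\geq0$. At each step $z_i$ decreases by $1$ or by $1/2$, and $z_t\leq0$ because $b_t=0$. Hence there is an index $j$ with $0\leq z_j<1$. The sets $X_0\cap M,\dots,X_j\cap M$ are all feasible, and consecutive ones differ in at most one vertex. Therefore $A\leadsto X_j\cap M$.

Moreover, $b_j\geq r$, and~\eqref{eq:key} gives $q(X_j\cap M)>(b_j-r)^2-1$. The set $X_j\cap M$ misses exactly $b_j$ vertices of $M$. So Lemma~\ref{lem:bridge} with $\alpha=b_j-r$ and $\beta=r$ gives $X_j\cap M\leadsto M$.
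\end{proof}

We now show that milestones are frequent along the principal chain.

\begin{lemma}\label{lem:milestones}
In polynomial time one can either certify that $\cw(D)>c$, or compute milestones $\emptyset=M_0\subsetneq M_1\subsetneq\dots\subsetneq M_{\ell'}=V$ such that $|M_j\setminus M_{j-1}|\leq4\sqrt c+1$ for all $j$.
\end{lemma}
\begin{proof}
Compute the principal chain. If $\phi(x)>c$ for some integer $x\in[0,n]$, then $\cw(D)>c$ by Lemma~\ref{lem:phi}. Assume that this is not the case. Then every $P_j$ is feasible, and we write $r_j=r(P_j)$. Call an index $j$ \emph{good} if
\[
r_h\leq r_j+\tfrac12|p_h-p_j|\qquad\text{for all }h\in\{0,\dots,\ell\}.
\]
This can be tested exactly by squaring. The indices $0$ and $\ell$ are good, since $r_0=r_\ell=\sqrt c$ is the largest possible radius. We output the sets $P_j$ with $j$ good.

\begin{claim}
If $j$ is good, then $P_j$ is a milestone.
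\end{claim}
\begin{proof}
Consider $\psi(x)=(r_j+\frac12|x-p_j|)^2-(c-\phi(x))$. As $j$ is good, $\psi(p_h)\geq0$ for all $h$. On each interval $[p_{h-1},p_h]$, the function $\psi$ is a quadratic polynomial with leading coefficient $\frac14-\frac12<0$. Hence $\psi\geq0$ on all of $[0,n]$. For $Y$ comparable with $P_j$, Lemma~\ref{lem:phi} now gives $q(Y)\leq c-\phi(|Y|)\leq(r_j+\frac12|Y\sd P_j|)^2$.
\cqed\end{proof}

\begin{claim}\label{cl:block}
For every $h\geq1$ we have $t_h\leq2(r_{h-1}+r_h)+1$.
\end{claim}
\begin{proof}
Write $t=t_h$. If the claim fails, there is an integer $y$ with $2r_{h-1}<y<t-2r_h$. Then
\begin{align*}
c-\phi(p_{h-1}+y)&=\frac{(t-y)r_{h-1}^2+yr_h^2}{t}-\frac{y(t-y)}{2}\\
&<\frac{(t-y)y^2+y(t-y)^2}{4t}-\frac{y(t-y)}{2}=-\frac{y(t-y)}{4}<0,
\end{align*}
contrary to our assumption on $\phi$.
\cqed\end{proof}

It remains to bound $p_j-p_i$ for consecutive good indices $i<j$. Call an index $h\in[i,j]$ \emph{left} if $p_h-p_i\leq2(r_i-r_h)$, and \emph{right} if $p_j-p_h\leq2(r_j-r_h)$.

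We claim that every $h\in[i,j]$ is left or right. Choose $h'\in\{0,\dots,\ell\}$ maximizing $r_{h'}-\frac12|p_{h'}-p_h|$. By the triangle inequality $h'$ is good, so $h'\leq i$ or $h'\geq j$. If $h'\leq i$, then the choice of $h'$ and the goodness of $i$ give
\[
r_h\leq r_{h'}-\tfrac12(p_h-p_{h'})\leq r_i+\tfrac12(p_i-p_{h'})-\tfrac12(p_h-p_{h'})=r_i-\tfrac12(p_h-p_i),
\]
so $h$ is left. In the same way, $h$ is right if $h'\geq j$.

Since $i$ is left and $j$ is right, there is an $h$ with $i<h\leq j$ such that $h-1$ is left and $h$ is right. By Claim~\ref{cl:block},
\[
p_j-p_i\leq2(r_i-r_{h-1})+t_h+2(r_j-r_h)\leq2(r_i+r_j)+1\leq4\sqrt c+1.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:split}
For the milestones of Lemma~\ref{lem:milestones}, we have $\cw(D)\leq c$ if and only if $M_{j-1}\leadsto M_j$ for all $j$.
\end{corollary}
\begin{proof}
One direction follows by concatenating chains. For the other, Lemma~\ref{lem:safe} shows that $M_{j-1}\leadsto V$ implies both $M_{j-1}\leadsto M_j$ and $M_j\leadsto V$. Induction on $j$ finishes the proof.
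\end{proof}

The last step is to express $M_{j-1}\leadsto M_j$ as an instance of \Cutwidth{}. We simulate the weights $\mu$ in~\eqref{eq:piece} by arcs incident to two transitive tournaments, which are long enough to stay in place. The exchange argument below is a variant of the one used for pure vertices in~\cite{BPP18}.

\begin{lemma}\label{lem:gadget}
Let $A\subsetneq B$ be milestones and let $t=|B\setminus A|$. One can compute in polynomial time a semi-complete digraph $D'$ on at most $7t+4\sqrt c$ vertices and an integer $c'\in[0,c]$ such that $A\leadsto B$ if and only if $\cw(D')\leq c'$.
\end{lemma}
\begin{proof}
Let $(H,\mu)$ be the piece between $A$ and $B$, let $W=B\setminus A$, and let $m=\max_{v\in W}|\mu(v)|$. For $v\in W$, identity~\eqref{eq:piece} and the definition of a milestone give
\begin{align*}
\mu(v)+d_H^-(v)&=\delta(A+v)-\delta(A)\geq-r(A)-\tfrac14,\\
\mu(v)-d_H^+(v)&=\delta(B)-\delta(B-v)\leq r(B)+\tfrac14.
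\end{align*}
Hence $m\leq t+\sqrt c$. Write $\mu^+(v)=\max(\mu(v),0)$ and $\mu^-(v)=\max(-\mu(v),0)$.

Let $N=2m+t$. Add to $H$ two sets of new vertices, $L=\{x_1,\dots,x_N\}$ and $R=\{y_1,\dots,y_N\}$, and arrange the vertices as
\[
x_1,\dots,x_N,\quad W,\quad y_N,\dots,y_1.
\]
Join every pair not contained in $W$ by a single arc directed from left to right. Then, for each $v\in W$, reverse the arcs between $v$ and $x_1,\dots,x_{\mu^-(v)}$, and the arcs between $v$ and $y_1,\dots,y_{\mu^+(v)}$. The resulting digraph $D'$ is semi-complete and has $3t+4m\leq7t+4\sqrt c$ vertices.

Put $c'=c-\delta(A)+\mu^-(W)$. As $\mu^-(W)\leq|E(W,A)|\leq\delta(A)\leq c$, we have $0\leq c'\leq c$. By~\eqref{eq:piece}, every $Z\subseteq W$ satisfies
\begin{equation}\label{eq:simulate}
\delta_{D'}(L\cup Z)=\delta_H(Z)+\mu^+(Z)+\mu^-(W\setminus Z)=\delta(A\cup Z)+c'-c.
\end{equation}

Suppose that $A\leadsto B$. Order $D'$ as displayed, with $W$ ordered according to a witnessing chain. The prefixes between $L$ and $L\cup W$ have cuts of size at most $c'$ by~\eqref{eq:simulate}. An arc entering a shorter prefix also enters $L$, and an arc entering a longer prefix also enters $L\cup W$. So $\cw(D')\leq c'$.

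Conversely, suppose that $\cw(D')\leq c'$. Among the orderings of width at most $c'$, let $\pi$ have minimum cost. Let $L_0=\{x_1,\dots,x_m\}$ and $R_0=\{y_1,\dots,y_m\}$. We claim that $L_0$ precedes $W$ in $\pi$. Take $x\in L_0$, $v\in W$, and any set $X$ containing neither of them. The vertex $x$ has indegree at most $m-1+t$. The vertex $v$ has at least $N-m=m+t$ inneighbors in $L$, and none of them forms a symmetric pair with $v$. By~\eqref{eq:gamma},
\[
\gamma_{D'}(X+x)\leq\gamma_{D'}(X)+m-1+t<\gamma_{D'}(X+v),
\]
so $\delta_{D'}(X+x)<\delta_{D'}(X+v)$. If $v$ preceded $x$ in $\pi$, exchanging them would therefore decrease the cut of every prefix that changes. This contradicts the choice of $\pi$ and proves the claim. By duality, $W$ precedes $R_0$.

Now let $X$ be a prefix of $\pi$ ending at a vertex of $W$, and let $Z=X\cap W$. An arc entering $L\cup Z$ has its tail in $R_0\cup(W\setminus Z)$ and its head in $L_0\cup Z$, so it also enters $X$. Hence $\delta_{D'}(L\cup Z)\leq c'$, and $A\cup Z$ is feasible by~\eqref{eq:simulate}. As $A$ itself is feasible, the restriction of $\pi$ to $W$ witnesses $A\leadsto B$.
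\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Run the algorithm of Lemma~\ref{lem:milestones}. If it returns milestones, apply Lemma~\ref{lem:gadget} to each consecutive pair. Every resulting digraph has at most $7(4\sqrt c+1)+4\sqrt c=32\sqrt c+7$ vertices, and correctness follows from Corollary~\ref{cor:split}.
\end{proof}

\subsection{A Turing kernel for \ola{}}

For \ola{} we may split at every set of the principal chain. This is an instance of Sidney's decomposition principle~\cite{Sid75}, which Fokkink, Lidbetter, and V\'egh~\cite{FLV19} extended to submodular costs. In our setting it has a short direct proof.

\begin{lemma}\label{lem:sidney}
If $Q_1\subseteq\dots\subseteq Q_h$ are sets, each of which minimizes $\gamma_\lambda$ for some $\lambda$, then some ordering of minimum cost has all of them as prefixes.
\end{lemma}
\begin{proof}
Let $Q$ minimize $\gamma_\lambda$. By submodularity, $\gamma_\lambda(X\cap Q)\leq\gamma_\lambda(X)$ and $\gamma_\lambda(X\cup Q)\leq\gamma_\lambda(X)$ for all $X$. Given an ordering, let $X_v$ be its prefix ending at $v$. Its cost equals $\sum_v\gamma_\lambda(X_v)$ plus a term depending only on $n$ and $\lambda$.

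Move $Q$ to the front, keeping the order within $Q$ and within $V\setminus Q$. Then $X_v$ becomes $X_v\cap Q$ if $v\in Q$, and $X_v\cup Q$ otherwise. So the cost does not increase. Prefixes contained in $Q$ remain prefixes, so we can do this for $Q_1,\dots,Q_h$ in turn.
\end{proof}

Let $o_j$ be the minimum, over all orderings of the block $W_j$, of the sum of $\delta(P_{j-1}\cup Z)$ over the nonempty prefixes $Z$. Lemmas~\ref{lem:sidney} and~\ref{lem:phi} give
\begin{equation}\label{eq:ola}
\ola(D)=\sum_{j=1}^{\ell}o_j\qquad\text{and}\qquad o_j\geq\sum_{y=1}^{t_j}\frac{y(t_j-y)}{2}=\frac{t_j^3-t_j}{12}.
\end{equation}
Since $(t-1)^3\leq t^3-t$ for $t\geq1$, if $\ola(D)\leq k$ then every block has at most $(12k)^{1/3}+1$ vertices.

\begin{theorem}\label{thm:ola-kernel}
\ola{} in semi-complete digraphs has a Turing kernel with at most $2(12k)^{1/3}+1$ vertices.
\end{theorem}
\begin{proof}
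Compute the principal chain, and reject if some block has more than $(12k)^{1/3}+1$ vertices. By~\eqref{eq:ola}, it suffices to compute each $o_j$ using queries with at most $2t_j-1$ vertices.

Fix $j$. Write $A=P_{j-1}$, $W=W_j$, and $t=t_j$, and let $(H,\mu)$ be the piece between $A$ and $P_j$. For $Z\subseteq W$ put $g(Z)=\gamma_H(Z)+\mu(Z)$. By~\eqref{eq:piece} we have $\gamma(A\cup Z)-\gamma(A)=g(Z)+|A||Z|$. So with $\kappa=\lambda_j-|A|$, Lemma~\ref{lem:chain} gives
\begin{equation}\label{eq:tight}
g(Z)\geq\kappa|Z|\quad\text{for all }Z\subseteq W,\text{ with equality for }Z=\emptyset\text{ and }Z=W.
\end{equation}
Taking $Z=\{v\}$ gives $\mu(v)\geq\kappa-d_H^-(v)\geq\kappa-t+1$. Taking $Z=W-v$ gives $\kappa\geq g(W)-g(W-v)\geq\mu(v)$, because $\gamma_H$ is nondecreasing by~\eqref{eq:gamma}. Thus, with $\mu_0=\min_{v\in W}\mu(v)$, all the numbers $\mu(v)-\mu_0$ lie in $[0,t-1]$.

Construct $D'$ by adding to $H$ an arbitrary tournament on a set $U$ of $t-1$ new vertices. Each $v\in W$ receives arcs from exactly $\mu(v)-\mu_0$ vertices of $U$, and sends arcs to the remaining ones. By~\eqref{eq:gamma},
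\begin{equation}\label{eq:additive}
\gamma_{D'}(X)=\sum_{u\in X\cap U}d^-_{D'}(u)+g(X\cap W)-\mu_0|X\cap W|.
\end{equation}
Let $U_0=\{u\in U\colon d^-_{D'}(u)<\kappa-\mu_0\}$. By~\eqref{eq:tight} and~\eqref{eq:additive}, both $U_0$ and $U_0\cup W$ minimize $\gamma_{D'}(X)-(\kappa-\mu_0)|X|$. By Lemma~\ref{lem:sidney}, some optimal ordering of $D'$ lists $U_0$, then $W$, and then $U\setminus U_0$. By~\eqref{eq:additive}, we may assume that the first and the last part are sorted by indegree.

For $Z\subseteq W$, the difference $\delta_{D'}(U_0\cup Z)-\delta(A\cup Z)$ depends only on $|Z|$. So the cost of such an ordering differs from the sum in the definition of $o_j$ by an amount $K$ that does not depend on the order of $W$. We compute $K$ from an arbitrary order of $W$, find $\ola(D')\leq(2t)^3$ by binary search with the oracle, and obtain $o_j=\ola(D')-K$.
\end{proof}

\section{Cutwidth-minimal semi-complete digraphs}\label{sec:obstructions}

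In this section we find the exact size of the largest obstruction.

\begin{theorem}\label{thm:obstructions}
For every integer $c\geq1$, the maximum number of vertices of a $c$-cutwidth-minimal semi-complete digraph is $2c+1$.
\end{theorem}

The main step deals with digraphs of cutwidth exactly $c$. We find a set $M$ near the middle of an optimal ordering such that either side of $M$ can be replaced by $\delta(M)$ of its vertices, as far as ordering the other side is concerned.

\begin{lemma}\label{lem:shrink}
A semi-complete digraph $D$ with at least $2\,\cw(D)+2$ vertices has a proper induced subdigraph of the same cutwidth.
\end{lemma}
\begin{proof}
Let $c=\cw(D)$, and let $X_0$ be the prefix of length $c+1$ of an optimal ordering. Consider the sets $M$ satisfying $\delta(M)+|M\sd X_0|\leq c$; the set $X_0$ is one of them. Choose such an $M$ with $\delta(M)$ minimum. Then
\begin{equation}\label{eq:strict}
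\delta(Y)+|Y\sd M|>\delta(M)\qquad\text{for all }Y\neq M,
\end{equation}
since a set $Y$ violating this would be a better choice, by the triangle inequality. Both $X_0$ and its complement have at least $c+1$ vertices, so
\begin{equation}\label{eq:large}
\min(|M|,|V\setminus M|)\geq c+1-|M\sd X_0|>\delta(M).
\end{equation}

\begin{claim}\label{cl:support}
There is a set $S\subseteq V\setminus M$ with $|S|=\delta(M)$ such that the digraph $D_1=D[M\cup S]$ satisfies:
\begin{enumerate}[(a),nosep]
\item $\delta_{D_1}(Y)=\delta(Y)$ for all $Y\subseteq M$;
\item $\delta_{D_1}(Y)\geq\delta(M)-|Y\setminus M|$ for all $Y$ with $M\subseteq Y\subseteq M\cup S$.
\end{enumerate}
\end{claim}
\begin{proof}
Add a new vertex $z$ with an arc to every vertex of $V\setminus M$. A set $Y$ with $M\subseteq Y\subseteq V$ is now entered by $\delta(Y)+|Y\setminus M|$ arcs, which is at least $\delta(M)$ by~\eqref{eq:strict}. By Menger's theorem, there are $\delta(M)$ arc-disjoint paths from $z$ to $M$. Choose them with minimum total length, and let $S$ be the set of their second vertices. Then $|S|=\delta(M)$.

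No path visits a vertex $v\in V\setminus(M\cup S)$, as it could be shortened using the free arc $(z,v)$. The last arcs of the paths are all the $\delta(M)$ arcs entering $M$. Hence all these arcs have their tails in $S$, which proves~(a). For~(b), at least $\delta(M)-|Y\setminus M|$ of the paths have their second vertex outside $Y$, and each of those enters $Y$ along an arc of $D_1$.
\cqed\end{proof}

\begin{claim}\label{cl:half}
The set $M$ has an ordering in which every prefix $Y$ satisfies $\delta(Y)\leq\cw(D_1)$.
\end{claim}
\begin{proof}
Restrict an optimal ordering of $D_1$ to $M$. Every proper prefix of the restriction has the form $X\cap M$, where $X$ is a prefix of the ordering of $D_1$ and $b=|M\setminus X|\geq1$. Let $a=|X\setminus M|$. By~\eqref{eq:sub} applied in $D_1$, and by Claim~\ref{cl:support},
\[
\delta(X\cap M)\leq\delta_{D_1}(X)+\delta(M)-\delta_{D_1}(X\cup M)-ab\leq\delta_{D_1}(X)+a-ab\leq\cw(D_1).
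\]
The set $M$ is nonempty by~\eqref{eq:large}. If $u$ is its last vertex, then~\eqref{eq:strict} gives $\delta(M)\leq\delta(M-u)\leq\cw(D_1)$.
\cqed\end{proof}

By~\eqref{eq:large}, $D_1$ is a proper induced subdigraph of $D$. Conditions~\eqref{eq:strict} and~\eqref{eq:large} are invariant under duality. So there is also a proper induced subdigraph $D_2$, and an ordering of $V\setminus M$ in which every prefix $Z$ satisfies $\delta(M\cup Z)\leq\cw(D_2)$. Concatenating the two orderings shows that $\cw(D)\leq\max(\cw(D_1),\cw(D_2))$. Since cutwidth is monotone under taking induced subdigraphs, one of $D_1$ and $D_2$ has cutwidth $c$.
\end{proof}

A $c$-cutwidth-minimal digraph may have cutwidth larger than $c$. As in~\cite{BPP18}, we lower the cutwidth by deleting arcs from symmetric pairs. Once a tournament is reached, we continue with suitable arc reversals.

\begin{lemma}\label{lem:exact}
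If $c\geq1$ and there is a $c$-cutwidth-minimal semi-complete digraph on $n$ vertices, then there is one on $n$ vertices whose cutwidth is exactly $c$.
\end{lemma}
\begin{proof}
Modify the digraph $D$ step by step. If it has a symmetric pair, delete one of the two arcs. If it is a tournament with a directed cycle, then some arc $(u,v)$ of the cycle satisfies $d^-(u)\geq d^-(v)$; reverse that arc. Each reversal increases $\sum_w d^-(w)^2$, so the process ends with a transitive tournament, which has cutwidth $0$. Each step lowers the cutwidth by at most $1$, so at some point it equals $c$.

It remains to check that no step increases $\cw(D-w)$ for any vertex $w$. This is clear for deletions, and for reversals with $w\in\{u,v\}$. In the remaining case, consider the tournament $T=D-w$. By~\eqref{eq:gamma} we have $\cw(T)=\max_i\big(\Sigma_i-\binom i2\big)$, where $\Sigma_i$ is the sum of the $i$ smallest indegrees in $T$. Before the reversal, $d_T^-(u)\geq d_T^-(v)-1$. The reversal adds $1$ to $d_T^-(u)$ and subtracts $1$ from $d_T^-(v)$. So it either exchanges these two values or moves them further apart. In neither case does any $\Sigma_i$ increase.
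\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstructions}]
The upper bound follows from Lemmas~\ref{lem:exact} and~\ref{lem:shrink}. The matching example is due to~\cite{BPP18}. Take the transitive tournament on $1,\dots,2c+1$, and reverse the arc between $c+1-i$ and $c+1+i$ for $i=1,\dots,c$. The natural order is sorted by indegree, so it is optimal by~\eqref{eq:gamma}, and its width is $c$. Deleting a vertex other than $c+1$ leaves $c-1$ backward arcs. So does deleting $c+1$ and exchanging the positions of $c$ and $c+2$.
\end{proof}

\section{Algorithmic applications}\label{sec:applications}

The decompositions of Section~\ref{sec:kernels} immediately give faster exact algorithms.

\begin{theorem}\label{thm:exact}
In semi-complete digraphs, \Cutwidth{} can be solved in time $2^{4\sqrt c}\cdot n^{\Oh(1)}$, and \ola{} can be solved in time $2^{(12k)^{1/3}}\cdot n^{\Oh(1)}$.
\end{theorem}
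\begin{proof}
For \Cutwidth{}, run the algorithm of Lemma~\ref{lem:milestones}. Test each relation $M_{j-1}\leadsto M_j$ by dynamic programming over the at most $2^{4\sqrt c+1}$ subsets of $M_j\setminus M_{j-1}$, and apply Corollary~\ref{cor:split}. For \ola{}, reject if some block has more than $(12k)^{1/3}+1$ vertices. Otherwise compute each $o_j$ by dynamic programming over the subsets of $W_j$, and apply~\eqref{eq:ola}.
\end{proof}

The pieces are so small that additive approximation, of the kind known for dense arrangement problems~\cite{AFK02,FK99}, becomes multiplicative. We use the following consequence of the weak regularity lemma of Frieze and Kannan~\cite{FK99}, in its deterministic version~\cite{DKMRS12}.

\begin{lemma}[\cite{FK99,DKMRS12}]\label{lem:FK}
For every fixed $\eta>0$, there are a constant $K$ and a polynomial-time algorithm that partitions the vertices of a given undirected $t$-vertex graph into at most $K$ classes with the following property. If two vertex sets contain the same number of vertices from each class, then the numbers of edges they induce differ by at most $\eta t^2$.
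\end{lemma}

\begin{theorem}\label{thm:ptas}
For every fixed $\varepsilon>0$, given a semi-complete digraph $D$, one can compute in polynomial time an ordering of width at most $(1+\varepsilon)\cw(D)$, and an ordering of cost at most $(1+\varepsilon)\ola(D)$.
\end{theorem}
\begin{proof}
Let $\eta=\varepsilon/25$. Consider the piece $(H,\mu)$ between sets $A\subseteq B$, with $W=B\setminus A$ and $t=|W|$. By~\eqref{eq:gamma} and~\eqref{eq:piece}, for $Z\subseteq W$ we have
\[
\delta(A\cup Z)=\delta(A)-\binom{|Z|}{2}+w(Z)-s(Z),\qquad\text{where }w(v)=d_H^-(v)+\mu(v).
\]
Apply Lemma~\ref{lem:FK} to the graph of symmetric pairs on $W$, and sort each class by nondecreasing $w$. Call an ordering of $W$ \emph{tidy} if it lists the vertices of each class in this order.

Any ordering can be made tidy by permuting each class within the positions it occupies. For each prefix $Z$, this does not increase $w(Z)$ and changes $s(Z)$ by at most $\eta t^2$. So each value $\delta(A\cup Z)$ grows by at most $\eta t^2$. At most $(t+1)^K$ sets occur as prefixes of tidy orderings. Hence dynamic programming finds, in polynomial time, a tidy ordering minimizing the maximum, or the sum, of these values.

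For cutwidth, run the algorithm of Lemma~\ref{lem:milestones} for every $c\leq n^2$. Whenever it returns milestones, concatenate optimal tidy orderings of the pieces between them, and finally output the best ordering found. Consider $c=\cw(D)$. If $c=0$, all pieces are single vertices and there is no error. Otherwise, by Corollary~\ref{cor:split}, the width is at most $c+\eta(4\sqrt c+1)^2\leq(1+25\eta)c$.

For \ola{}, concatenate optimal tidy orderings of the blocks. A block with $t_j=1$ causes no error. A block with $t_j\geq2$ causes an error of at most $\eta t_j^3$, which is at most $16\eta\,o_j$ by~\eqref{eq:ola}.
\end{proof}

Theorem~\ref{thm:obstructions} also improves the algorithms of~\cite{BPP18} for deleting $k$ vertices from a semi-complete digraph so as to reach cutwidth at most a fixed constant $c$. The relevant obstructions have at most $2c+3$ vertices, rather than $\Oh(c^2)$. Substituting this bound into their proofs gives running time $(2c+3)^k\cdot n^{\Oh(1)}$, approximation ratio $2c+3$, and a kernel of size $k^{\Oh(c)}$.

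\section{Lower bounds}\label{sec:lower}

We rely on the following hardness result.

\begin{theorem}[Barbero, Paul, and Pilipczuk~\cite{BPP18}]\label{thm:BPP}
\Cutwidth{} and \ola{} are $\mathsf{NP}$-hard in semi-complete digraphs. Unless ETH fails, neither can be solved in time $2^{o(n)}$.
\end{theorem}

Since $\cw(D)\leq n^2$ and $\ola(D)\leq n^3$, we may always assume that $c\leq n^2$ and $k\leq n^3$. So under ETH the exponents in Theorem~\ref{thm:exact} are optimal up to constant factors, and unless $\mathsf{P}=\mathsf{NP}$ the schemes of Theorem~\ref{thm:ptas} cannot be made fully polynomial. Our kernels are optimal as well. The second part of the next proof is a standard self-reduction argument; compare~\cite{CFM11}.

\begin{theorem}\label{thm:lower}
In semi-complete digraphs, the following hold.
\begin{itemize}[nosep]
\item Unless ETH fails, \Cutwidth{} has no Turing kernel with $o(\sqrt c)$ vertices, and \ola{} has none with $o(k^{1/3})$ vertices.
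\item Unless $\mathsf{P}=\mathsf{NP}$, for every $\varepsilon>0$, \Cutwidth{} has no Turing kernel with $\Oh(c^{1/2-\varepsilon})$ vertices, and \ola{} has none with $\Oh(k^{1/3-\varepsilon})$ vertices.
\end{itemize}
\end{theorem}
\begin{proof}
A kernel as in the first item makes polynomially many queries, each with $o(n)$ vertices. Answering them by dynamic programming over subsets solves the problem in time $2^{o(n)}$, contrary to Theorem~\ref{thm:BPP}.

For the second item we may assume that $\varepsilon<1/3$. For large $n$, such a kernel runs in time $n^a$, for a constant $a$, and makes queries with at most $n^{1-\varepsilon}$ vertices. Answer the queries recursively, using brute force on instances of bounded size. The running time satisfies $T(n)\leq n^a\big(1+T(n^{1-\varepsilon})\big)$, and induction gives $T(n)=\Oh(n^{(a+1)/\varepsilon})$. By Theorem~\ref{thm:BPP}, this implies $\mathsf{P}=\mathsf{NP}$.
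\end{proof}

\section{Conclusions}\label{sec:conclusions}

Under ETH, the number of vertices in an optimal Turing kernel and the exponent of an optimal parameterized algorithm are both $\Theta(\sqrt c)$ for \Cutwidth{}, and both $\Theta(k^{1/3})$ for \ola{}. The largest $c$-cutwidth-minimal semi-complete digraph has exactly $2c+1$ vertices.

We have not determined the best constants in the exponents. Since a complete digraph on about $2\sqrt c$ vertices has cutwidth $c$, solving \Cutwidth{} in time $2^{(2-\varepsilon)\sqrt c}\cdot n^{\Oh(1)}$ would break the $2^n$ barrier for this problem. Can the constant $4$ in Theorem~\ref{thm:exact} be lowered to $2$? It would also be interesting to know which of our results extend to digraphs of bounded independence number~\cite{MSSZ18}, where the lower bound in~\eqref{eq:sub} is no longer available.

\end{document}
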